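\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\nt}{\noindent}
\newcommand{\bs}{\bigskip}
\newcommand{\mk}{\medskip}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\U}{{\rm U}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\begin{document}

\begin{center}
{\Large\bf Algebras That Embed in Rings\\[4pt] of Stable Range One}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\nt
Every subring of a ring of stable range one is stably finite. In \S4 we prove the converse for algebras over a field: every stably finite algebra $R$ embeds in an algebra of stable range one. The overring is a noncommutative analogue $R(X)$ of the Nagata ring, and it depends functorially on $R$. In \S5 we show that the embedding is pure and induces an isomorphism of ordered $K_0$-groups. This determines the monoids of projective modules over rings of stable range one. In \S6 we deduce that the least stable range of an overring of a nonzero algebra is always $1$, $2$ or $\infty$, and we characterize each case. In \S7 we find the elements of an algebra that have stable range one in some overring, and those that have it in every overring, which answers a question of Khurana and Lam for algebras. We also answer their question on prime factor rings, and their question on strongly $\pi$-regular elements in the case of exchange rings.
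\end{abstract}

\nt
{\bf \S1. \ Introduction}

\bs
Among the stable range conditions of Bass [Ba], the first has the strongest consequences. It passes to matrix rings [Va], it makes finitely generated projective modules cancel from direct sums [Ev], and it forces one-sided inverses to be two-sided. It does not pass to subrings, as $\mathbb Z\subset\mathbb Q$ shows. This paper determines what remains of it in a subalgebra. We first fix the conditions involved.

\bs\nt
{\bf Definition 1.1.} A ring $R$ has {\it stable range at most $n$} if, whenever $a_1R+\cdots+a_nR+cR=R$, there are $b_i\in R$ with $\sum_i(a_i+cb_i)R=R$. Following Khurana and Lam [KL], we write $\sr_R(a)=1$ for an element $a\in R$ if the coset $a+cR$ contains a unit whenever $aR+cR=R$. The ring $R$ has stable range one exactly when all its elements have this property. We call $R$ {\it stably finite} if $YZ=I$ implies $ZY=I$ for square matrices over $R$. It satisfies the {\it rank condition} if there is no module epimorphism $R^n\to R^{n+1}$ for any $n\geq0$.

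\bs
In [KL: Question 8.3], Khurana and Lam ask when stable range one can be gained by passing to a larger ring, and when it can never be lost in this way. They pose the question for a single element. For commutative rings they answer its first half by a theorem about the whole ring: every commutative ring embeds in one of stable range one (Goodearl and Menal [GM: Prop.~7.6]). A noncommutative ring with such an embedding must be stably finite. Our main result says that, over a field, there is no other obstruction.

\bs\nt
{\bf Embedding Theorem 1.2.} {\it An algebra over a field embeds in a ring of stable range one if and only if it is stably finite.}

\bs
The overring can be chosen canonically, and it stays close to the given algebra.

\bs\nt
{\bf Theorem 1.3.} {\it Let $k$ be a field. There are a functor $R\mapsto R(X)$ on $k$-algebras and a natural homomorphism $R\to R(X)$ with the following properties.}

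\mk\nt
(1) {\it $R(X)$ has stable range one.}\\
(2) {\it The kernel of $R\to R(X)$ is the smallest ideal of $R$ with stably finite factor ring.}\\
(3) {\it If $R$ is stably finite, then $R$ is a pure submodule of $R(X)$ on both sides.}\\
(4) {\it If $R$ is stably finite, then $K_0(R)\to K_0(R(X))$ is an isomorphism of partially ordered groups.}

\bs
The model for $R(X)$ is the ring of Nagata [Na], obtained from a commutative polynomial ring $R[x]$ by inverting the polynomials whose coefficients generate the unit ideal. We use infinitely many variables, which commute only with $k$, and we invert matrices. The role of the coefficients is played by certain matrices over $R$, which we call the {\it cuts} of a polynomial matrix. The difficulty is to show that the localization does not collapse. This is done by the {\bf Descent Theorem 4.4}, which converts matrix factorizations over $R(X)$ into matrix factorizations over $R$.

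\bs
The closest earlier results of this kind are Cohn's criterion for embedding a ring in a division ring [Co], and Schofield's criterion for embedding an algebra in a simple artinian ring [Sc: Theorem 7.12]. We follow them in using universal localization. Both criteria amount to the existence of a faithful rank function, however, and stable finiteness does not provide one. Greenfeld [Gr] has exhibited stably finite algebras that embed in no rank ultraproduct of matrix algebras, and his obstruction excludes unit-regular overrings as well (Remark 4.7). The ideal in Theorem 1.3(2) goes back to Malcolmson's work [Ma$_1$] on stably finite localizations, and his description of equality in a universal localization [Ma$_2$] is the one substantial result that we quote in proving Theorem 1.3.

\bs
After some preliminaries in \S2, we develop the calculus of cuts in \S3, and prove Theorem 1.2 and the first half of Theorem 1.3 in \S4. The second half is proved in \S5. It shows that Evans's cancellation theorem is the only restriction that stable range one places on the monoid of projective modules (Corollary 5.4). In \S6 we settle the embedding problem for all the other values of the stable range.

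\bs\nt
{\bf Trichotomy Theorem 1.4.} {\it Let $R$ be a nonzero algebra over a field. The least stable range of a ring containing $R$ is $1$ if $R$ is stably finite, $2$ if $R$ satisfies the rank condition but is not stably finite, and $\infty$ otherwise.}

\bs
The ground field is needed: Example 6.3 is a stably finite ring that embeds in no ring of stable range one. In \S7 we return to single elements. There we answer both halves of [KL: Question 8.3] for algebras, give a negative answer to [KL: Question 8.2], and answer [KL: Question 8.1] for exchange rings. Some remaining problems are listed in \S8.

\bs
All rings, subrings and homomorphisms are unital. The letter $k$ denotes an arbitrary field, and ``algebra'' means $k$-algebra. We write $\U(R)$ for the unit group of $R$, and $V(R)$ for the monoid of isomorphism classes of finitely generated projective right $R$-modules. Its image $K_0(R)^+$ defines a preorder on $K_0(R)$, which is a partial order when $R$ is stably finite. Matrices may be rectangular or empty, they act on columns, and $F\oplus G$ denotes a block diagonal sum.

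\bs\nt
{\bf \S2. \ Basic Facts On Factorizations of Matrices}

\bs
For matrices $F,G$ over a ring $T$, we write
$$
\begin{array}{lll}
F\leq G &\mbox{if}& F=UGU' \mbox{ for some matrices $U,U'$ over $T$},\\[2pt]
F\lesssim G &\mbox{if}& F\oplus I_t\leq G\oplus I_t \mbox{ for some } t\geq 0.
\end{array}
$$
We add ``over $T$'' when the ring is in doubt. (The relation $\leq$ also underlies the semigroups studied in [HL].) Both relations are transitive, compatible with $\oplus$, and preserved by ring homomorphisms. Identity blocks can be cancelled from $\lesssim$. Every submatrix of $G$ is $\leq G$, and $F+G\leq F\oplus G$ when $F$ and $G$ have the same size.

For idempotent matrices, $e\leq f$ means that $\im e$ is isomorphic to a direct summand of $\im f$. Hence $e\lesssim f$ means that $[e]\leq[f]$ in $K_0(T)$. In particular, $T$ fails the rank condition exactly when $1\lesssim0$.

\bs\nt
{\bf Lemma 2.1.} {\it Let $H=\sm{H_1&*\\0&H_2}$. If $I_n\lesssim H_1$, then $I_n\oplus H_2\lesssim H$. If $I_n\lesssim H_2$, then $H_1\oplus I_n\lesssim H$.}

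\bs\nt
{\bf Proof.} If $I_{n+t}\leq H_1\oplus I_t$, then $\sm{I_{n+t}&*\\0&H_2}\leq H\oplus I_t$, and the starred block can be cleared by column operations. The second statement follows in the same way, using row operations. \qed

\bs\nt
{\bf Lemma 2.2.} {\it If $T$ is stably finite and $F\lesssim 0$ over $T$, then $F=0$.}

\bs\nt
{\bf Proof.} For some $t$ we have $F\oplus I_t\leq I_t$, say $F\oplus I_t=\sm{U_1\\U_2}(U_1'\;\;U_2')$ with $U_2,U_2'$ of size $t\times t$. Since $U_2U_2'=I_t$, the matrix $U_2'$ is invertible. So $U_1U_2'=0$ gives $U_1=0$, and $F=U_1U_1'=0$. \qed

\bs
Call a set $\Sigma$ of square matrices over a ring $\La$ {\it multiplicative} if it contains $1$, is stable under left and right multiplication by matrices in ${\rm GL}_n(\mathbb Z)$, and contains every block triangular matrix with diagonal blocks in $\Sigma$. Let $\La\to\La_\Sigma$ be the universal homomorphism that makes the matrices in $\Sigma$ invertible. We need the following part of Malcolmson's criterion [Ma$_2$], in the matrix form given in [Sc: Theorem 4.2].

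\bs\nt
{\bf Theorem 2.3.} {\it Let $\Sigma$ be multiplicative. Every matrix over $\La_\Sigma$ has the form $\beta\sigma^{-1}\gamma$, where $\sigma\in\Sigma$ and $\beta,\gamma$ are matrices over $\La$. If $\beta\sigma^{-1}\gamma=\beta'\sigma'^{-1}\gamma'$ over $\La_\Sigma$, then there are $\lambda,\mu\in\Sigma$ and matrices $\eta,\theta$ over $\La$ such that
$$
\begin{pmatrix}
\sigma&0&0&0&\gamma\\
0&\sigma'&0&0&-\gamma'\\
0&0&\lambda&0&0\\
0&0&0&\mu&\theta\\
\beta&\beta'&\eta&0&0
\end{pmatrix}\leq I_N\quad\mbox{over }\La,
$$
where $N$ is the sum of the sizes of $\sigma,\sigma',\lambda,\mu$.}

\bs\nt
{\bf \S3. \ Linear Systems and Their Cuts}

\bs
Fix an algebra $R$ and a countably infinite set $X$. Let $\La=R\langle X\rangle$ be the coproduct over $k$ of $R$ and the free algebra $k\langle X\rangle$. If $(r_i)$ is a $k$-basis of $R$, then the monomials
$$
r_{i_0}x_1r_{i_1}x_2\cdots x_jr_{i_j}\qquad(j\geq0,\;\;x_1,\dots,x_j\in X)
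$$
form a $k$-basis of $\La$, which is graded by the degree $j$. Matrices over $R$ will be called {\it constant}.

We describe matrices over $\La$ by linear systems, in the manner of Sch\"utzenberger's representations of rational series [Sz]. For finite-dimensional $k$-spaces $E,E'$, we regard an element of ${\rm Hom}_k(E,E')\otimes_kR$ as a matrix over $R$, and likewise for $\La$. The choice of bases does not affect $\leq$ or $\lesssim$. A {\it state space} is a finite-dimensional $k$-space with a grading $W=\bigoplus_{x\in X}W_x$. If $p_x$ is the projection onto $W_x$, we put $\xi=\sum_xp_x\otimes x$. In a homogeneous basis, $\xi$ is a diagonal matrix with entries in $X$.

\bs\nt
{\bf Definition 3.1.} Let $F$ be a $p\times q$ matrix over $\La$. A {\it system} for $F$ consists of a state space $W$ and a constant matrix
$$
\begin{pmatrix}D&B\\C&A\end{pmatrix}\in{\rm Hom}_k(k^q\oplus W,\;k^p\oplus W)\otimes_kR
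$$
such that, for some matrix $Y$ over $\La$ (the {\it state matrix}),
$$
Y=C+A\xi Y\qquad\mbox{and}\qquad F=D+B\xi Y.
$$
Let $V\subseteq W$ be a graded subspace, with inclusion $\iota:V\to W$ and projection $\pi:W\to W/V$. The {\it cut} of the system at $V$ is the constant matrix
$$
\Gamma_V=\begin{pmatrix}D&B\iota\\ \pi C&\pi A\iota\end{pmatrix}.
$$
A {\it cut of $F$} is any cut of any system for $F$.

\bs
Comparing degrees, we see that $D$ is the constant term of $F$, and that the component of $F$ of degree $j\geq1$ is $B\xi(A\xi)^{j-1}C$. In particular, the constant term of $F$ is a submatrix of every cut of $F$. The first two lemmas show that the cuts are essentially the constant matrices through which $F$ factors.

\bs\nt
{\bf Lemma 3.2.} (1) {\it Every matrix $F$ over $\La$ has a system in which $W_x=0$ for all $x$ not occurring in $F$.}\\
(2) {\it If $\Delta$ is constant and $F\leq\Delta$ over $\La$, then $F$ has a cut $\Gamma$ with $\Gamma\leq\Delta$ over $R$.}

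\bs\nt
{\bf Proof.} Suppose that $F_1,F_2$ have systems, with data indexed by $1,2$, and let $\Delta$ be constant. When the product $F_1\Delta F_2$ is defined, it has the system
$$
\left(\begin{array}{c|cc}
D_1\Delta D_2&B_1&D_1\Delta B_2\\ \hline
C_1\Delta D_2&A_1&C_1\Delta B_2\\
C_2&0&A_2
\end{array}\right)
$$
on $W_1\oplus W_2$, with state matrix $\sm{Y_1\Delta F_2\\Y_2}$. When the sum $F_1+F_2$ is defined, it has the system on $W_1\oplus W_2$ with $D=D_1+D_2$, $B=(B_1\;B_2)$, $C=\sm{C_1\\C_2}$ and $A=A_1\oplus A_2$. A constant matrix has a system with $W=0$, and $xI_n$ has one with $W=W_x=k^n$, $D=A=0$ and $B=C=I_n$. Every matrix is a sum of products of these, which proves (1).

For (2), write $F=F_1\Delta F_2$. The cut of the displayed system at $W_2$ is $\sm{D_1\\C_1}\Delta\,(D_2\;\;B_2)$. \qed

\bs\nt
{\bf Lemma 3.3.} {\it Let $\La\to T$ be a homomorphism that inverts every square matrix with constant term $I$. Then $F\leq\Gamma$ over $T$ for every cut $\Gamma$ of $F$.}

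\bs\nt
{\bf Proof.} Let $\Gamma=\Gamma_V$, and decompose all matrices along $W=V\oplus V'$, where $V'$ is a graded complement. Then $\xi=\xi_1\oplus\xi_2$ and $\Gamma=\sm{D&B_1\\C_2&A_{21}}$. The equations of the system give
$$
\Gamma\begin{pmatrix}I\\ \xi_1Y_1\end{pmatrix}
=\begin{pmatrix}F-B_2\xi_2Y_2\\ (I-A_{22}\xi_2)Y_2\end{pmatrix}.
$$
Multiplying on the left by $\bigl(I\;\;\;B_2\xi_2(I-A_{22}\xi_2)^{-1}\bigr)$ yields $F$. \qed

\bs
The next lemma allows us to work with whichever system is most convenient. Its proof depends on $k$ being a field.

\bs\nt
{\bf Comparison Lemma 3.4.} {\it Given two systems for $F$ and a cut $\Gamma$ of the first, there is a cut $\Gamma'$ of the second with $\Gamma'\leq\Gamma$ over $R$.}

\bs\nt
{\bf Proof.} Mark the data of the second system by primes. Write $A=\sum_iA_i\otimes r_i$ with $k$-linear maps $A_i$, and expand the other blocks in the same way. On $W\oplus W'$, put
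$$
\widetilde A_i=A_i\oplus A_i',\qquad \widetilde B_i=(B_i\;\;{-B_i'}),\qquad \widetilde C_i=\begin{pmatrix}C_i\\C_i'\end{pmatrix}.
$$
Let $L\subseteq W\oplus W'$ be the sum of the images of all the maps
$$
p_{x_1}\widetilde A_{i_1}p_{x_2}\cdots\widetilde A_{i_{j-1}}p_{x_j}\widetilde C_{i_j}\qquad(j\geq1).
$$
Then $L$ is graded, contains the image of each $\widetilde C_i$, and is stable under each $\widetilde A_i$. Composing the displayed map with $\widetilde B_{i_0}$ gives the coefficient of $r_{i_0}x_1r_{i_1}\cdots x_jr_{i_j}$ in $F-F$. Hence each $\widetilde B_i$ vanishes on $L$.

Let $\Gamma=\Gamma_V$, and consider the graded subspace
$$
V'=\{w'\in W':\;(w,w')\in L\mbox{ for some }w\in V\}.
$$
Choose a linear map $\alpha:V'\to V$ with $(\alpha w',w')\in L$ for all $w'\in V'$. By the definition of $V'$, the rule $w+V\mapsto w'+V'$ for $(w,w')\in L$ is a well defined linear map on a subspace of $W/V$. Extend it to $\beta:W/V\to W'/V'$. The three properties of $L$ give
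$$
\pi'C'=\beta\pi C,\qquad \pi'A'\iota'=\beta\pi A\iota\alpha,\qquad B'\iota'=B\iota\alpha.
$$
Since also $D'=D$, we have $\Gamma'_{V'}=(I\oplus\beta)\,\Gamma_V\,(I\oplus\alpha)$. \qed

\bs\nt
{\bf Triangular Lemma 3.5.} {\it Let $\Gamma$ be a cut of $F=\sm{F_1&F_3\\0&F_2}$. Then there are cuts $\Gamma_1$ of $F_1$ and $\Gamma_2$ of $F_2$, and a constant matrix $\sm{\Gamma_1&*\\0&\Gamma_2}$ that is $\leq\Gamma$ over $R$.}

\bs\nt
{\bf Proof.} Choose systems for $F_1,F_2,F_3$. They give a system for $F$ on $W=W_1\oplus W_3\oplus W_2$, with $A=A_1\oplus A_3\oplus A_2$ and
$$
D=\begin{pmatrix}D_1&D_3\\0&D_2\end{pmatrix},\quad
B=\begin{pmatrix}B_1&B_3&0\\0&0&B_2\end{pmatrix},\quad
C=\begin{pmatrix}C_1&0\\0&C_3\\0&C_2\end{pmatrix}.
$$
By Lemma 3.4, we may assume that $\Gamma$ is the cut of this system at some $V$. Let $F_i$ have size $p_i\times q_i$ for $i=1,2$. Put $V_1=V\cap W_1$, and let $\overline V$ be the image of $V$ in $\overline W=W/W_1=W_3\oplus W_2$.

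The coefficients of $\Gamma$ map $k^{q_1}\oplus V_1$ into $k^{p_1}\oplus(W_1+V)/V$. Under the identification $(W_1+V)/V=W_1/V_1$, this restriction of $\Gamma$ is the cut at $V_1$ of the system for $F_1$. The map induced on the quotients goes from $k^{q_2}\oplus\overline V$ to $k^{p_2}\oplus\overline W/\overline V$. It is the cut at $\overline V$ of the system on $\overline W$ with blocks $D_2$, $(0\;\,B_2)$, $\sm{C_3\\C_2}$, $A_3\oplus A_2$, and this is a system for $F_2$. So $\Gamma$ has the required form in suitable bases. \qed

\bs\nt
{\bf \S4. \ The Descent Theorem and Its Applications}

\bs
We can now say which matrices are to be inverted. No finiteness assumption is made on $R$ at this point.

\bs\nt
{\bf Definition 4.1.} An $n\times n$ matrix over $\La=R\langle X\rangle$ is {\it primitive} if each of its cuts $\Gamma$ satisfies $I_n\lesssim\Gamma$ over $R$. Let $\Sigma$ be the set of primitive matrices. The {\it free Nagata ring} of $R$ is the algebra $R(X)=\La_\Sigma$.

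\bs
By Lemma 3.4, it is enough to test the cuts of one system.

\bs\nt
{\bf Example 4.2.} (A) A square matrix with invertible constant term is primitive. So Lemma 3.3 applies to $T=R(X)$.

\mk\nt
(B) For $a,c\in R$, the element $a+cx$ has the system $\sm{a&c\\1&0}$ on $W=W_x=k$. Its two cuts are $\sm{a\\1}$ and $(a\;\,c)$. Thus $a+cx$ is primitive whenever $aR+cR=R$.

\mk\nt
(C) Let $R=k$. Lemma 3.2(2), and Lemma 3.3 applied to the free skew field, show that the primitive matrices are Cohn's full matrices. So $k(X)$ is the free skew field on $X$. In this case, testing cuts is a form of the zero block criterion for linear matrices; see [Co] and [FR].

\bs\nt
{\bf Lemma 4.3.} (1) {\it Let $\sigma$ be a primitive $n\times n$ matrix. If $\Gamma$ is a cut of $\sm{\sigma&*\\0&F}$ or of $\sm{F&*\\0&\sigma}$, then $F$ has a cut $\Gamma'$ with $\Gamma'\oplus I_n\lesssim\Gamma$.}\\
(2) {\it The set $\Sigma$ is multiplicative.}\\
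(3) {\it An algebra homomorphism $R\to R'$ induces a unique homomorphism $R(X)\to R'(X)$ that is compatible with it and fixes the variables.}

\bs\nt
{\bf Proof.} Part (1) combines Lemmas 3.5 and 2.1. It shows that an upper block triangular matrix with primitive diagonal blocks is primitive. If $U,U'$ are invertible constant matrices, the cuts of $U\sigma U'$ are the matrices $(U\oplus I)\Gamma(U'\oplus I)$, where $\Gamma$ is a cut of $\sigma$. So $U\Sigma U'\subseteq\Sigma$ in each size. This also covers lower triangular matrices, and proves (2). Finally, $R\to R'$ takes a system for $\sigma$ to a system for its image, with the same state space and corresponding cuts. Hence it preserves primitivity, and (3) follows. \qed

\bs\nt
{\bf Descent Theorem 4.4.} {\it Let $F$ be a matrix over $\La$, and let $\Delta$ be a constant matrix. Then $F\lesssim\Delta$ over $R(X)$ if and only if $F$ has a cut $\Gamma$ with $\Gamma\lesssim\Delta$ over $R$.}

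\bs\nt
{\bf Proof.} The ``if'' part follows from Lemma 3.3. For the converse, Lemma 4.3(1) allows us to replace $F$ and $\Delta$ by $F\oplus I_t$ and $\Delta\oplus I_t$. So we may assume that $F=U_1\Delta U_2$ over $R(X)$. Write $U_i=\beta_i\sigma_i^{-1}\gamma_i$ as in Theorem 2.3. Then, over $R(X)$,
$$
(\beta_1\;\;0)\begin{pmatrix}\sigma_1&-\gamma_1\Delta\beta_2\\0&\sigma_2\end{pmatrix}^{-1}\begin{pmatrix}0\\ \gamma_2\end{pmatrix}=F\cdot I^{-1}\cdot I.
$$
By Theorem 2.3, there are $\lambda,\mu\in\Sigma$ and matrices $\eta,\theta$ such that, over $\La$,
$$
Z=\begin{pmatrix}
\sigma_1&-\gamma_1\Delta\beta_2&0&0&0&0\\
0&\sigma_2&0&0&0&\gamma_2\\
0&0&I&0&0&-I\\
0&0&0&\lambda&0&0\\
0&0&0&0&\mu&\theta\\
\beta_1&0&F&\eta&0&0
\end{pmatrix}\leq I_N.
$$
Here $N$ is the total size of the first five diagonal blocks. Let $Z_0$ be obtained from $Z$ by replacing the block $-\gamma_1\Delta\beta_2$ with zero. Since $Z_0-Z\leq\Delta$, we have $Z_0\leq\Delta\oplus I_N$ over $\La$.

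Add the third block column of $Z_0$ to the sixth, and then arrange the block rows and columns in the order $2,5,6,1,3,4$. The result has the form
$$
Z_1=\begin{pmatrix}\sigma_2\oplus\mu&*&0\\0&F&*\\0&0&\sigma_1\oplus I\oplus\lambda\end{pmatrix},
$$
and still $Z_1\leq\Delta\oplus I_N$ over $\La$. By Lemma 3.2(2), $Z_1$ has a cut $\Gamma_1\leq\Delta\oplus I_N$ over $R$. The outer diagonal blocks of $Z_1$ are primitive, and their sizes add up to $N$. Two applications of Lemma 4.3(1) therefore give a cut $\Gamma$ of $F$ with
$$
\Gamma\oplus I_N\lesssim\Gamma_1\leq\Delta\oplus I_N.
$$
Hence $\Gamma\lesssim\Delta$. \qed

\bs\nt
{\bf Corollary 4.5.} (1) {\it For constant matrices, $\Delta'\lesssim\Delta$ holds over $R(X)$ if and only if it holds over $R$.}\\
(2) {\it If $F$ is a matrix over $\La$ with $I_n\leq F$ over $R(X)$, then $I_n\lesssim\Gamma$ over $R$ for every cut $\Gamma$ of $F$.}

\bs\nt
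{\bf Proof.} Part (1) follows from the theorem, since $\Delta'$ is a submatrix of each of its cuts. In (2), Lemma 3.3 gives $I_n\leq\Gamma$ over $R(X)$, and we apply (1). \qed

\bs
Example 4.2(B) deals with comaximal pairs in $R$. Corollary 4.5 lets us treat all comaximal pairs in $R(X)$ in the same way, so the construction need not be iterated.

\bs\nt
{\bf Theorem 4.6.} {\it Let $S=R(X)$, and let $a,c\in S$ satisfy $aS+cS=S$. Then $a+cx\in\U(S)$ for all but finitely many $x\in X$. In particular, $S$ has stable range one.}

\bs\nt
{\bf Proof.} Write $(a\;\,c)=\beta\sigma^{-1}(\gamma_1\;\,\gamma_2)$, with $\sigma\in\Sigma$ of size $n$. Let $x$ be a variable that does not occur in $\beta,\sigma,\gamma_1,\gamma_2$. Put
$$
G=\begin{pmatrix}\sigma&\gamma_1\\-\beta&0\end{pmatrix},\qquad
g=\begin{pmatrix}\gamma_2\\0\end{pmatrix},\qquad
\ep=(0\;\cdots\;0\;\,1),\qquad F=G+gx\ep.
$$
Row and column operations over $S$ bring $F$ to $\sigma\oplus(a+cx)$. So it suffices to prove that $F$ is primitive.

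Choose a system for $(G\;\,g)$ with $W_x=0$. Split off the columns belonging to $g$ by writing its blocks as $(D_0\;D_1)$, $B$, $(C_0\;C_1)$, $A$, and its state matrix as $(Y_0\;Y_1)$. Then $F$ has the system
$$
\left(\begin{array}{c|cc}D_0&B&D_1\\ \hline C_0&A&C_1\\ \ep&0&0\end{array}\right)
$$
on $W\oplus k$, where the summand $k$ has degree $x$. Its state matrix is $\sm{Y_0+Y_1x\ep\\ \ep}$. A graded subspace of $W\oplus k$ is either $V\oplus k$ or $V$, with $V\subseteq W$ graded. The corresponding cuts are
$$
\begin{pmatrix}D_0&B\iota&D_1\\ \pi C_0&\pi A\iota&\pi C_1\end{pmatrix}
\qquad\mbox{and}\qquad
\begin{pmatrix}D_0&B\iota\\ \pi C_0&\pi A\iota\\ \ep&0\end{pmatrix}.
$$
Up to the order of rows and columns, the first is a cut of $(G\;\,g)$, and the second is a cut of $\sm{G\\ \ep}$.

Over $S$, the matrix $(G\;\,g)$ is equivalent to $\sigma\oplus(a\;\,c)$, so it is right invertible. The matrix $\sm{G\\ \ep}$ has the invertible submatrix $\sm{\sigma&\gamma_1\\0&1}$. Thus both matrices are $\geq I_{n+1}$ over $S$. By Corollary 4.5(2), all their cuts are $\gtrsim I_{n+1}$ over $R$. Hence $F$ is primitive. \qed

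\bs\nt
{\bf Proof of Theorem 1.2 and Theorem 1.3(1),(2).} Functoriality is Lemma 4.3(3), and (1) is Theorem 4.6. Let $J$ be the kernel of $R\to R(X)$. Rings of stable range one are stably finite, by [Va] and [KL: Theorem 2.4(C)], and stable finiteness passes to subrings. So $R/J$ is stably finite. If $r\in J$, then $r\lesssim0$ over $R$ by Corollary 4.5(1). By Lemma 2.2, $r$ vanishes in every stably finite factor ring of $R$. This proves (2). In particular $J=0$ when $R$ is stably finite, which proves Theorem 1.2. \qed

\bs\nt
{\bf Remark 4.7.} The overring in Theorem 1.2 cannot always be unit-regular. Greenfeld [Gr] observes that Irving's algebra $k\langle a,b\rangle/(a^2,\,bab-a)$ is stably finite, and that in it $z=aba$ is nonzero while $bz=0$. Suppose it lies in a unit-regular ring $K$. Left multiplication by $b$ maps $aK$ onto $baK$, which contains $aK$ as a direct summand. Cancellation forces this map to be injective. But its kernel contains $z$.

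\bs\nt
{\bf \S5. \ Projective Modules Over the Free Nagata Ring}

\bs
In this section $R$ is a nonzero stably finite algebra, which we view as a subalgebra of $S=R(X)$. We first apply Theorem 1.3(2) to nilpotent extensions of $R$, and obtain a strong form of Theorem 1.3(3).

\bs\nt
{\bf Purity Theorem 5.1.} {\it For every right $R$-module $N$ and every left $R$-module $M$, the natural map $N\otimes_RM\to N\otimes_RS\otimes_RM$ is injective.}

\bs\nt
{\bf Proof.} Replacing $N$ by $R\otimes_kN$ and $M$ by $M\otimes_kR$ only tensors the map with nonzero $k$-spaces. So we may assume that $N$ and $M$ are $R$-bimodules on which $k$ acts centrally. Form the algebra
$$
R'=R\oplus N\oplus M\oplus(N\otimes_RM),
$$
in which $nm=n\otimes m$ for $n\in N$ and $m\in M$, and all other products among the last three summands are zero. These summands form a nilpotent ideal with factor ring $R$. Hence $R'$ is stably finite, and it embeds in $R'(X)$. Let $\varphi:S\to R'(X)$ be induced by $R\subseteq R'$. The rule $n\otimes s\otimes m\mapsto n\varphi(s)m$ defines a map $N\otimes_RS\otimes_RM\to R'(X)$. Its composite with the natural map is the inclusion $N\otimes_RM\subseteq R'\subseteq R'(X)$. \qed

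\bs\nt
{\bf Corollary 5.2.} {\it Let $s,r,c$ be matrices over $R$. If the equation $sY+Zr=c$ has a solution $Y,Z$ over $S$, then it has one over $R$. In particular, a matrix over $R$ that is invertible over $S$ is invertible over $R$.}

\bs\nt
{\bf Proof.} Let $c$ be $m\times n$. Let $N$ be the module of columns of length $m$ modulo the column space of $s$, and $M$ the module of rows of length $n$ modulo the row space of $r$. Then $N\otimes_RM$ is the group of $m\times n$ matrices over $R$ modulo those of the form $sY+Zr$, and $N\otimes_RS\otimes_RM$ is the corresponding group over $S$. Now apply Theorem 5.1. \qed

\bs
The classical Nagata ring of a Dedekind domain is a principal ideal domain, so the class group is lost in it. Nothing of this kind happens for the free Nagata ring. The next result completes the proof of Theorem 1.3.

\bs\nt
{\bf Theorem 5.3.} {\it The map $K_0(R)\to K_0(S)$ is an isomorphism of partially ordered groups, and $V(S)\cong K_0(R)^+$.}

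\bs\nt
{\bf Proof.} Corollary 4.5(1), applied to idempotent matrices, shows that the map preserves and reflects the order. As $K_0(R)$ is partially ordered, the map is injective. Since $V(S)$ is cancellative by [Ev], both statements will follow from surjectivity.

Let $e$ be an idempotent matrix over $S$. If $e=\beta\sigma^{-1}\gamma$, then the matrix $F_1=\sm{\sigma&\gamma\\-\beta&0}$ over $\La$ is equivalent over $S$ to some $e_1=e\oplus I_n$. In the same way, some matrix $F_2$ over $\La$ is equivalent over $S$ to $e_2=(I-e)\oplus I_{n'}$. Put $P_i=\im e_i$. Then $P_1\oplus P_2\cong S^m$ for some $m$, and $F_1\oplus F_2\leq I_m$ over $S$.

By Theorem 4.4 and Lemma 3.5, there are cuts $\Gamma_i$ of $F_i$ with $\sm{\Gamma_1&*\\0&\Gamma_2}\lesssim I_m$ over $R$. By Lemma 3.3, $e_i\leq\Gamma_i$ over $S$. After adding a suitable $I_t$ to $e_1$ and $\Gamma_1$, and increasing $m$ by $t$, we have a factorization through $R^m$:
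$$
\begin{pmatrix}\Gamma_1&*\\0&\Gamma_2\end{pmatrix}=\begin{pmatrix}r'\\r\end{pmatrix}(s\;\;s').
$$
Thus $r$ and $s$ are matrices over $R$ with $rs=0$, and $e_1\leq s$, $e_2\leq r$ over $S$. Write $e_1=\alpha_1s\beta_1$ and $e_2=\alpha_2r\beta_2$ over $S$, with $\alpha_i=e_i\alpha_i$ and $\beta_i=\beta_ie_i$. Consider the maps
$$
\varphi=(s\beta_1\;\;\beta_2):P_1\oplus P_2\to S^m,\qquad
\psi=\begin{pmatrix}\alpha_1\\ \alpha_2r\end{pmatrix}:S^m\to P_1\oplus P_2.
$$
The composite $\psi\varphi=\sm{e_1&*\\0&e_2}$ is an automorphism. Since $S$ is stably finite, $\varphi$ is an isomorphism. Now $\alpha_2r\varphi$ is the projection onto $P_2$, so in $S^m$ we have
$$
\ker(\alpha_2r)=\varphi(P_1)\subseteq\im s\subseteq\ker(\alpha_2r).
$$
Hence $\im s=\ker(\alpha_2r)\cong P_1$.

The columns of $I_m-\beta_2\alpha_2r$ lie in $\ker(\alpha_2r)$, so the equation $sY+Zr=I_m$ is solvable over $S$. By Corollary 5.2, it has a solution $Y,Z$ over $R$. Multiplying on the right by $s$ gives $sYs=s$. Therefore $sY$ is an idempotent matrix over $R$, and its image over $S$ is $\im s\cong P_1$. So $[P_1]$ comes from $K_0(R)$, and hence so does $[e]$. \qed

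\bs
In particular, if $V(R)$ is cancellative, then $V(R)\to V(S)$ is an isomorphism. To apply this, recall that a commutative monoid is {\it conical} if $v+w=0$ implies $v=w=0$, and that $u$ is an {\it order-unit} if every element is a summand of a multiple of $u$.

\bs\nt
{\bf Corollary 5.4.} {\it Let $M$ be a commutative monoid with an order-unit $u\neq0$. Then $(M,u)\cong(V(K),[K])$ for some ring $K$ of stable range one if and only if $M$ is conical and cancellative. In that case $K$ can be taken to be a hereditary algebra over any given field.}

\bs\nt
{\bf Proof.} The monoid $V(K)$ is always conical, and stable range one makes it cancellative [Ev]. Conversely, by Bergman [Be$_2$: \S6] and Bergman--Dicks [BD], every conical $(M,u)$ is isomorphic to $(V(R),[R])$ for a hereditary $k$-algebra $R$. If $M$ is cancellative, then $R$ is stably finite, and we take $K=R(X)$. This algebra is hereditary, because coproducts over $k$ of hereditary algebras are hereditary [Be$_1$], as are universal localizations of hereditary rings [BD]. \qed

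\bs\nt
{\bf \S6. \ Embeddings in Rings of Finite Stable Range}

\bs
Theorem 1.4 follows from Theorem 1.2 and the next two results. The first is a standard observation, which we include for completeness.

\bs\nt
{\bf Lemma 6.1.} {\it A nonzero ring $K$ of finite stable range satisfies the rank condition. Hence so does every subring of $K$.}

\bs\nt
{\bf Proof.} Otherwise some $K^m$ with $m\geq1$ maps onto every $K^l$. By [Va], the ring $T={\mathbb M}_m(K)$ has finite stable range $n$. There are $v_i,w_i\in T$ with $v_iw_j=\delta_{ij}$ for $1\leq i,j\leq n+1$. Let $w$ be the row $(w_1,\dots,w_n)$, let $v$ be the column with entries $v_1,\dots,v_n$, and put $c=1-wv$. Then some row $w+cb$ is right invertible. Since $v(w+cb)=I_n$, that row is invertible with inverse $v$. This is impossible, because $vw_{n+1}=0$ and $w_{n+1}\neq0$. The last statement holds because the relation $1\lesssim0$ passes to overrings. \qed

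\bs\nt
{\bf Theorem 6.2.} {\it An algebra $R$ with the rank condition embeds in an algebra of stable range at most two.}

\bs\nt
{\bf Proof.} By Corollary 4.5(1), $S=R(X)$ is nonzero. Choose an infinite cardinal $\kappa\geq\dim_kR$ and a left $S$-module $E_1$ with $\dim_kE_1>\kappa$. Put $E=R\oplus E_1$, and let $J$ be the ideal of operators of rank at most $\kappa$ in ${\rm End}_k(E)$. Then
$$
K=J+\{0\oplus s:\;s\in S\}
$$
is a unital subalgebra of ${\rm End}_k(E)$, and the action of $R$ on $E$ embeds $R$ in $K$. The ring $K/J$ is a homomorphic image of $S$, so it has stable range one.

Let $a_1K+a_2K+cK=K$. We must find $b_1,b_2$ such that the row $(a_1+cb_1,\,a_2+cb_2)$ is right invertible. In doing so, we may change $(a_1,a_2)$ by elementary column operations and by adding elements of $cK$ to its entries. Since $K/J$ has stable range one, we can thus arrange that $a_1$ is a unit modulo $J$, and then that $a_2\in J$. Write
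$$
a_1y=1-j\quad(j\in J),\qquad a_1y_1+a_2y_2+cz=1,
$$
and put $h=(a_2y_2+cz)j$. Then $a_1(y+y_1j)+h=1$.

Let $g\in J$ be a projection with the same kernel as $j$, so that $jg=j$. As $\dim\ker a_2>\kappa$, there is a subspace $E'\subseteq\ker a_2$ with $E'\cong gE$ and $E'\cap y_2jE=0$. Hence there are $v,v'\in J$ with $vE=E'$, $v'v=g$ and $v'y_2j=0$. We get
$$
(a_2+czjv')(y_2j+v)=a_2y_2j+czjg=h.
$$
So $b_1=0$ and $b_2=zjv'$ have the required property. \qed

\bs
We close this section by showing that Theorem 1.2 fails for rings in general.

\bs\nt
{\bf Example 6.3.} For $p=2,3$, let $E_p$ be an $\mathbb F_p$-space with a basis indexed by $\mathbb N$. Let $s$ and $s^*$ denote the forward and backward shifts, so that $s^*s=1$ and $1-ss^*$ has rank one. Let $R$ be the subring of ${\rm End}(E_2)\times{\rm End}(E_3)\times\mathbb Z[t,t^{-1}]$ generated by
$$
u=(s,s^*,t)\qquad\mbox{and}\qquad v=(s^*,s,t^{-1}).
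$$

To see that $R$ is stably finite, let $YZ=I_n$ for square matrices over $R$. The third component of $Y$ is invertible, with determinant $\pm t^m$. Modulo operators of finite rank, the first two components of $Y$ are obtained from it by substituting $s$ and $s^*$, respectively, for $t$. The index $\dim\ker-\dim{\rm coker}$ is additive and unaffected by finite rank perturbations, and ${\rm GL}_n(\mathbb F_p[t,t^{-1}])$ is generated by elementary and diagonal matrices. So these two components have indices $-m$ and $m$. Both are surjective, hence $m=0$ and both are bijective. Thus $ZY=I_n$.

Now suppose that $\sr_K(u)=1$ in some ring $K\supseteq R$. Since $u=uvu$, the element $u$ is unit-regular in $K$ by [KL: Theorem 4.1]. Its kernel and cokernel are then isomorphic, that is, $(1-vu)K\cong(1-uv)K$. But $1-vu$ has additive order $3$, while $1-uv$ has additive order $2$. So no overring of $R$ has stable range one.

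\bs\nt
{\bf \S7. \ Applications and Results for Single Elements}

\bs
We now take up the three questions of [KL: \S8], beginning with Question 8.3. Its part (A) asks which elements have stable range one in some overring. For an algebra, this is much easier than treating all elements at once.

\bs\nt
{\bf Proposition 7.1.} {\it Let $a$ be an element of an algebra $R$. Then $\sr_K(a)=1$ for some ring $K\supseteq R$ if and only if $a$ is a unit or has no one-sided inverse in $R$.}

\bs\nt
{\bf Proof.} A one-sided invertible element of stable range one is a unit [KL: Theorem 2.4(C)], which gives the necessity. Units have stable range one, so suppose that $aR\neq R\neq Ra$. Let $E$ be the direct sum of $\kappa$ copies of the left module $R\oplus R/Ra$, where $\kappa\geq\dim_kR$ is infinite. The kernel and cokernel of $a$ on $E$ both have dimension $\kappa$. So $a$ is unit-regular in ${\rm End}_k(E)\supseteq R$, and it has stable range one there by [KL: Theorem 4.1]. \qed

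\bs
Part (B) asks which elements have stable range one in every overring. The answer is that one must be able to move through the factorizations of $a$, changing one factor at a time, from the left factor $a$ to a left factor that is a unit.

\bs\nt
{\bf Chain Theorem 7.2.} {\it For an element $a$ of an algebra $R$, the following are equivalent\/}:

\mk\nt
(1) {\it $\sr_K(a)=1$ for every ring $K\supseteq R$.}\\
(2) {\it $\sr_\La(a)=1$ for the coproduct $\La=R\langle x\rangle$ of $R$ and $k[x]$.}\\
(3) {\it There are $m\geq0$ and $t_0,\dots,t_m,b_1,\dots,b_m\in R$ such that $t_0=a$, $t_m\in\U(R)$, and $t_{j-1}b_j=a=t_jb_j$ for $1\leq j\leq m$.}

\bs\nt
{\bf Proof.} $(1)\Rightarrow(2)$ is trivial.

\mk\nt
$(3)\Rightarrow(1)$. Let $ay+cz=1$ in $K$. We show by downward induction that each coset $t_j+cK$ contains a unit. This is clear for $j=m$. Let $u\in t_j+cK$ be a unit, and put $d=t_{j-1}-t_j$. Since $db_j=0$, the element $1+b_jyd$ is a unit. Modulo $cK$, we have
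$$
u(1+b_jyd)\equiv t_j+ayd\equiv t_j+d=t_{j-1}.
$$

\nt
$(2)\Rightarrow(3)$. Choose $f\in\La$ such that $u=a+(1-ax)f$ is a unit. Its constant term $u_0=a+f(0)$ is a unit of $R$. If $f=0$, we take $m=0$, so assume that $f\neq0$.

The space $\La$ has two increasing filtrations, given by $\deg h$ and by $\deg'h=\deg(hu^{-1})$. Two such filtrations can be split simultaneously. That is, $\La=\bigoplus_{d,d'\geq0}\La_{d,d'}$, where the elements with $\deg\leq n$ form the sum of the $\La_{d,d'}$ with $d\leq n$, and similarly for $\deg'$ and $d'$. Let $(d_1,d_1'),\dots,(d_m,d_m')$ be the maximal pairs, in the product order, at which $f$ has a nonzero component. Number them so that $d_1<\cdots<d_m$ and $d_1'>\cdots>d_m'$. Grouping components, we can write
$$
f=f_1+\cdots+f_m,\qquad \deg f_i\leq d_i,\quad\deg'f_i\leq d_i'.
$$

Choose a linear form $\varphi_j$ on $\La$ with $\varphi_j(f)=1$ that vanishes on all summands except $\La_{d_j,d_j'}$. Since $\La=R\oplus Rx\La$ and $Rx\La\cong R\otimes_k\La$, there is a left $R$-linear map $\partial_j:\La\to R$ with $\partial_j(R)=0$ and $\partial_j(rxh)=\varphi_j(h)\,r$. Put $b_j=-u_0^{-1}\partial_j(u)$.

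If $i\leq j$, then $f_i-f_i(0)$ is a sum of terms $rxh$ with $\deg h<d_j$. If $i\geq j$, the same observation applied to $f_iu^{-1}$ shows that $f_i-f_i(0)u_0^{-1}u$ is a sum of terms $rxh$ with $\deg'h<d_j'$. Therefore
$$
\partial_j(f_i)=0\quad(i\leq j),\qquad \partial_j(f_i)=-f_i(0)\,b_j\quad(i\geq j).
$$
In particular, $f_j(0)\,b_j=0$. Now put $t_j=u_0-\sum_{i>j}f_i(0)$, so that $t_0=a$ and $t_m=u_0$. Applying $\partial_j$ to $u=a+f-axf$ gives $t_jb_j=a$. Hence also $t_{j-1}b_j=(t_j-f_j(0))\,b_j=a$. \qed

\bs
It is pointed out in [KL: \S8] that products of units and idempotents satisfy (1). Theorem 7.2 shows that there are other such elements.

\bs\nt
{\bf Example 7.3.} Let $R$ be the algebra of the monoid $\langle t,b\mid t^2b=tb=tb^2\rangle$, and let $a=tb$. Condition (3) holds with $(t_0,t_1,t_2)=(a,t,1)$ and $(b_1,b_2)=(b,a)$. The relations preserve the number of occurrences of $tb$ in a word, so the ideal $J=RaR$ satisfies $\bigcap_nJ^n=0$. The connected graded algebra $R/J=k\langle t,b\rangle/(tb)$ has only trivial idempotents, and hence so does $R$. Since $a$ is neither zero nor a unit, it is not a product of units and idempotents.

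\bs
Question 8.2 of [KL] asks whether stable range one for an element can be tested modulo prime ideals. It cannot, even in a commutative ring.

\bs\nt
{\bf Example 7.4.} Let $A\subset\mathbb R(x)$ be the ring of ordinary rational functions without real poles. If $x^2A+cA=A$, then $c(0)\neq0$, so $x^2+c^2$ is a unit. Thus $\sr_A(\pm x^2)=1$. Let
$$
R=\{(f,g)\in A\times A:\;f(0)=g(0)\},\qquad a=(x^2,-x^2).
$$
The kernels of the two surjective projections $R\to A$ have product zero, so every prime ideal $P$ contains one of them. By [KL: Theorem 2.4(D)], the image of $a$ in $R/P$ has stable range one. On the other hand, $c=1-a^2$ satisfies $aR+cR=R$, and any $(f,g)\in a+cR$ has $f(1)=1$, $g(1)=-1$ and $f(0)=g(0)$. Then $f$ or $g$ has a zero in $[0,1]$. Hence $\sr_R(a)\neq1$.

\bs
Finally, Question 8.1 of [KL] asks which nilpotent or strongly $\pi$-regular elements have stable range one, and singles out the case of exchange rings. We treat only that case, by adapting the reduction used for pole assignment in linear control theory. Recall from [Ni] that corners of exchange rings are exchange rings, and that for right ideals with $I+I'=R$ in an exchange ring there is an idempotent $h\in I$ with $1-h\in I'$.

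\bs\nt
{\bf Lemma 7.5.} {\it Let $T$ be a right ideal of an exchange ring $R$, and let $a\in R$. If $T+aT+\cdots+a^{n-1}T=R$, then $a+T$ contains a unit.}

\bs\nt
{\bf Proof.} We first reduce to the case where $T$ is generated by an idempotent. Suppose that $j<n$, and that $e\in T$ is an idempotent with
$$
\textstyle\sum_{i<j}a^ieR+\sum_{j\leq i<n}a^iT=R.
$$
This holds for $j=0$ and $e=0$. Write $T=eR+T'$, where $T'=(1-e)T$. There is an idempotent $h=a^jt$, with $t=th\in T'$, such that $1-h$ lies in $\sum_{i\leq j}a^ieR+\sum_{j<i<n}a^iT$. Then $e'=ta^j\in T'$ is an idempotent with $ee'=0$ and $h\in a^je'R$. The idempotent $e+e'-e'e$ generates $eR+e'R$, so it satisfies the displayed condition for $j+1$. After $n$ steps, we may replace $T$ by $eR$.

Now induct on $n$, the case $n=1$ being trivial. Put $f=1-e$ and $a'=faf$. From $fa^{i+1}e=a'\cdot fa^ie+fae\cdot a^ie$ we obtain $\sum_{i<n-1}a'^{\,i}\,faeRf=fRf$. By induction, there is $y\in eRf$ such that $v=a'+fay$ is a unit of $fRf$. Then $e+fa(1+y)=e+fae+v$ is a unit of $R$, since its Peirce matrix is triangular with invertible diagonal entries. Multiplying on the right by $1-y=(1+y)^{-1}$ gives the unit $e(1-y)+fa\in a+eR$. \qed

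\bs\nt
{\bf Theorem 7.6.} {\it Every strongly $\pi$-regular element of an exchange ring has stable range one.}

\bs\nt
{\bf Proof.} If $a^n=0$ and $R=cR+aR$, then repeated substitution gives $R=\sum_{i<n}a^icR$. So nilpotent elements have stable range one by Lemma 7.5. A strongly $\pi$-regular element is the sum of a unit of some corner $eRe$ and a nilpotent element of the complementary corner. Each summand has stable range one in its corner, so the sum has stable range one by [KL: Theorem 6.6(1)]. \qed

\bs
Since strongly $\pi$-regular rings are exchange rings, this is an element-wise form of Ara's theorem [Ar] that they have stable range one.

\bs\nt
{\bf \S8. \ Open Questions}

\bs
The main problem left open is the embedding problem without a ground field.

\bs\nt
{\bf Question 8.1.} {\it Which rings embed in rings of stable range one? Does every stably finite $\mathbb Z/p^n\mathbb Z$-algebra do so, for $p$ a prime?}

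\bs
Stable range one passes to direct products, so Theorem 1.2 covers all subrings of products of stably finite algebras over fields. Example 6.3 shows that a full answer must take the additive group into account. Our second question asks how much more of the structure of $R$ is retained by $R(X)$.

\bs\nt
{\bf Question 8.2.} {\it Let $R$ be a stably finite algebra. Is $R(X)$ flat over $R$? Is $K_n(R)\to K_n(R(X))$ injective for all $n\geq1$?}

\bs
Theorem 5.3 shows that cancellation in $V(R)$ can always be upgraded to stable range one without changing the monoid. It is natural to look for a version of this in higher stable range.

\bs\nt
{\bf Question 8.3.} {\it For $n\geq2$, which algebras $R$ embed in an algebra $K$ of stable range at most $n$ in such a way that $V(R)\to V(K)$ is an isomorphism?}

\end{document}
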